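\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^{2}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheoremstyle{theoremm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{theoremm}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheoremstyle{remarkk}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remarkk}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Surface bundles with a prescribed number of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{We prove that every integer $k\geq 0$ is the number of homotopy classes of sections of some surface bundle over a closed surface. One may prescribe the base, of any genus at least $2$, or alternatively take the fibre to be of genus $55$ for all $k$. Further, over the surface of genus $h\geq 2$ there is a bundle with fibre of genus $2$ that has exactly $2^{2h-1}$ classes of sections.}
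\end{abstract}

By the theorem of Manin and Grauert~\cite{Ma,Gr}, a non-isotrivial holomorphic family of curves of genus $g\geq 2$ over a compact curve has only finitely many holomorphic sections. Caporaso bounded their number in terms of $g$, the genus of the base and the number of singular fibres~\cite{Ca}. We shall be concerned with continuous sections, and we begin with their algebraic description.

Let $S$ and $B$ be closed, connected, oriented surfaces of genera $g\geq 2$ and $h\geq 2$, and let $\pi=\pi_1(S)$. An oriented $S$-bundle over $B$ is determined by its monodromy $\rho\colon \pi_1(B)\to\Out(\pi)$. By a \emph{class of sections} we mean a component of the space of continuous sections. Since $S$ is aspherical and $\pi$ has trivial centre, these classes correspond to the $\pi$-conjugacy classes of lifts of $\rho$ to $\Aut(\pi)$. The fundamental group of a component is the centraliser in $\pi$ of the image of the lift. The same description holds over a circle or a pair of pants.

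A product bundle has infinitely many classes of sections. At the other extreme there are bundles with no section: see Endo's example in~\cite{Hi}, and the work of Li, Litt, Salter and Srinivasan~\cite{LLSS}. For Lefschetz fibrations over the sphere, a topological analogue of the Manin--Grauert theorem was proposed by Smith~\cite{Sm}. Lee and Serv\'an showed that it fails, by a construction that also applies to certain surface bundles~\cite{LS}. They asked whether the number of homotopy classes of smooth sections of a Lefschetz fibration over the sphere can be finite and positive, and if so, whether it can be bounded effectively. Finiteness has since been obtained for certain fibrations with $b_2^+=1$~\cite{Fi}, and Baykur and Hamada have found Lefschetz fibrations with no smooth section~\cite{BH}.

For surface bundles, these results leave open the question of which finite numbers occur. We show that they all do, even if one of the two genera is fixed:

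\begin{thm}
Let $k\geq 0$ and $h\geq 2$ be integers.
\begin{enumerate}[(a)]
\item\label{it:base} For every $g\geq 22k+99$, there is a bundle with fibre of genus $g$ and base of genus $h$ that has exactly $k$ classes of sections.
\item\label{it:fibre} There is a bundle over a closed surface, with fibre of genus $55$, that has exactly $k$ classes of sections.
\item\label{it:two} There is a bundle with fibre of genus $2$ and base of genus $h$ that has exactly $2^{2h-1}$ classes of sections.
\end{enumerate}
\end{thm}

The bundles are assembled from bundles with finite monodromy over pairs of pants. We glue these by high powers of pseudo-Anosov maps that commute with the boundary monodromy, an operation familiar under the name of partial conjugation. This forces every section to be described by torsion elements of Fuchsian groups, which can then be counted. The forcing relies on the rescaling method of Bestvina and Paulin~\cite{Be,Pa}. Commuting periodic maps with the same fixed points, which play a part below, were used for a different purpose by Chen and Salter~\cite{CS}.

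We shall need the following standard facts.
\begin{enumerate}[(1)]
\item\label{f:pa} A pseudo-Anosov class $\varphi$ has measured laminations $\lambda^{\pm}$ with $\varphi(\lambda^{\pm})=\theta^{\pm1}\lambda^{\pm}$, where $\theta>1$. They are minimal, filling and uniquely ergodic. Let $O$ be a closed orientable hyperbolic $2$-orbifold. If $O$ is a sphere with three cone points then it carries no measured lamination. Otherwise the space $\PML(O)$ of projective measured laminations is a sphere of positive dimension, and the pairs $([\lambda^+],[\lambda^-])$ coming from pseudo-Anosov classes of $O$ are dense in $\PML(O)\times\PML(O)$. See~\cite{FLP,FM}.
\item\label{f:cur} Geodesic currents on $S$ may be viewed as finite measures on the projective tangent bundle that are invariant under the geodesic flow, the mass of a closed geodesic being its length. The intersection number $i(\cdot,\cdot)$ extends continuously to currents~\cite{Bo}. If $\lambda$ is minimal and filling and $i(\mu,\lambda)=0$, then $\mu$ is supported in $\lambda$. Indeed, the only other geodesics that do not cross $\lambda$ are the finitely many diagonals of its complementary polygons, and these carry no mass.
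\item\label{f:tree} Let $x$ and $y$ be isometries of an $\R$-tree, and let $\ell$ denote translation length. If $x$ and $y$ are hyperbolic and their axes share at most one point, then $\ell(xy)\geq \ell(x)+\ell(y)$. If they are elliptic with disjoint fixed sets, then $xy$ and $yx$ are hyperbolic, and both of their axes contain the segment joining these sets. In particular, if $x$, $y$ and $xy$ are elliptic then they have a common fixed point. See~\cite{CM,Se}.
\end{enumerate}

By a \emph{piece} we mean a closed oriented hyperbolic surface $S$, a finite group $K$ of orientation-preserving isometries of $S$, and generators $a_1,a_2,a_3$ of $K$ with $a_1a_2a_3=1$, subject to the following condition:
\begin{itemize}
\item[$(*)$] for each $i$, some measured lamination on $S$ is invariant under $a_i$ but not under $K$.
\end{itemize}
No $a_i$ generates $K$, and hence no $a_i$ is trivial. A piece defines a flat $S$-bundle over a pair of pants whose boundary monodromies are the $a_i$.

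Let $\Gamma$ be the Fuchsian group consisting of the lifts to $\Hy$ of the elements of $K$. Acting by conjugation, $\Gamma$ is the preimage of $K$ in $\Aut(\pi)$. So the classes of sections over the pair of pants are the $\pi$-conjugacy classes of triples $(z_1,z_2,z_3)$ in $\Gamma$ such that $z_1z_2z_3=1$ and $z_i$ lies over $a_i$. We call such a class a \emph{state} if all three $z_i$ are of finite order. In that case $z_i$ is a non-trivial rotation of $\Hy$, and its centre projects to a point $x_i\in\Fix(a_i)$, the \emph{$i$th centre} of the state.

A \emph{gluing pattern} consists of the following:
\begin{itemize}
\item a finite, connected, bipartite graph, possibly with multiple edges, whose vertices are black or white and are all of valency $3$, the edges at each vertex being numbered $1,2,3$;
\item for each vertex $v$, a piece $(S_v,K_v,a_{v,1},a_{v,2},a_{v,3})$;
\item for each edge $e$, numbered $i$ at its black end $v$ and $j$ at its white end $w$, an orientation-preserving diffeomorphism $\psi_e\colon S_v\to S_w$ such that $\psi_e\, a_{v,i}=a_{w,j}\,\psi_e$.
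\end{itemize}
A \emph{solution} of the pattern is a choice of a state at each vertex whose centres satisfy $\psi_e(x_{v,i})=x_{w,j}$ for every edge $e$.

\begin{prop}
Given a gluing pattern with $2h-2$ vertices and pieces of genus $g$, there is an oriented bundle with fibre of genus $g$ and base of genus $h$ whose classes of sections are in bijection with the solutions of the pattern.
\end{prop}

\begin{proof}[\textsc{Proof}]
We first construct the bundle. Let $e$ be an edge, with $v,i,w,j$ as above, and let $O_e=S_v/\ang{a_{v,i}}$. We identify measured laminations on $O_e$ with $a_{v,i}$-invariant ones on $S_v$. By~$(*)$, those that are not $K_v$-invariant form a non-empty open subset of $\PML(O_e)$, and so do those whose image under $\psi_e$ is not $K_w$-invariant. By~(\ref{f:pa}), there is a pseudo-Anosov class of $O_e$ whose repelling lamination $\lambda_e^-$ lies in the first set and whose attracting lamination $\lambda_e^+$ lies in the second. A suitable power of this class lifts to a diffeomorphism $\varphi_e$ of $S_v$, in a pseudo-Anosov class, that commutes with $a_{v,i}$ and fixes $\Fix(a_{v,i})$ pointwise. Let $\theta_e>1$ be its stretch factor, and put
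\[
\lambda_{v,i}=\lambda_e^-,\qquad \lambda_{w,j}=\psi_e(\lambda_e^+).
\]
Making these choices one edge at a time, we may avoid the finitely many projective classes chosen previously. By unique ergodicity, we then have:
\begin{itemize}
\item[$(**)$] at each vertex $v$, the supports of $\lambda_{v,1}$, $\lambda_{v,2}$ and $\lambda_{v,3}$ are distinct, and none of them is $K_v$-invariant.
\end{itemize}
Let $N\geq 1$. Take the flat bundle of each piece, and for each edge $e$, identify the two corresponding mapping tori by means of $\psi_e\varphi_e^N$. Giving the white pairs of pants the opposite orientation, we obtain an oriented bundle $E_N$ over the closed surface of genus $h$.

A section of $E_N$ determines a triple $(z_{v,1},z_{v,2},z_{v,3})$ at each vertex, up to conjugacy. We claim that \emph{if $N$ is sufficiently large then, for every section, all of the $z_{v,i}$ are of finite order.}

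If $z\in\Gamma$ is of infinite order, choose $n\geq 1$ with $z^n\in\pi$, and let $[z]$ be the closed geodesic of $z^n$ with weight $1/n$. If $z$ is of finite order, let $[z]=0$. In both cases the current $[z]$ has mass equal to the translation length $\ell(z)$. Suppose that the claim is false. Then for infinitely many $N$ there is a section for which $L=\max_{v,i}\ell(z_{v,i})$ is positive. In what follows we let $N\to\infty$, and pass to subsequences freely.

Along each edge we have $[z_{w,j}]=\psi_e\varphi_e^N[z_{v,i}]$, and so
\begin{align*}
i([z_{w,j}],\lambda_{w,j})&=\theta_e^{-N}\, i([z_{v,i}],\lambda_e^+),\\
i([z_{v,i}],\lambda_{v,i})&=\theta_e^{-N}\, i([z_{w,j}],\psi_e(\lambda_e^-)).
\end{align*}
The intersection number of a current with a fixed lamination is at most a constant multiple of its mass. Hence both of these quantities are $o(L)$.

We may suppose that the maximum $L$ is always attained at the same vertex, which we now drop from the notation, and after renumbering cyclically, that $\ell(z_1)=L$. Note that $L\to\infty$: otherwise $[z_1]$ would take only finitely many values, each of which has positive intersection number with $\lambda_1$. By~(\ref{f:cur}), we may suppose that $[z_i]/L$ converges to a current, possibly zero, that is supported in $\lambda_i$. Let $\widetilde\lambda_i$ be the preimage of $\lambda_i$ in $\Hy$. It is invariant under $z_i$. Thus, if $z_i$ is of infinite order with axis $A_i$, then:
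\begin{itemize}
\item[$(\dagger)$] for each $\eta>0$, outside a subset of length $o(L)$ of a fundamental segment of $A_i$, the tangent line to $A_i$ lies within $\eta$ of a line tangent to $\widetilde\lambda_i$.
\end{itemize}

Let $D=\inf_{p\in\Hy}\max_i d(p,z_ip)$, so that $D\geq L$, and choose a base point at which this infimum is attained to within $1$. Rescaling $\Hy$ by $1/D$ and taking an ultralimit, we obtain an $\R$-tree and three of its isometries $\zeta_1,\zeta_2,\zeta_3$, with $\zeta_1\zeta_2\zeta_3=1$ and $\ell(\zeta_i)=\lim \ell(z_i)/D$. If $\zeta_i$ is hyperbolic then its axis is the limit of the $A_i$. By the definition of $D$, the $\zeta_i$ have no common fixed point, so by~(\ref{f:tree}) they are not all elliptic. Therefore $\lim L/D>0$, and $\zeta_1$ is hyperbolic, with the largest translation length of the three.

If $\zeta_2$ is hyperbolic then its axis shares a non-degenerate segment with that of $\zeta_1$, since otherwise $\ell(\zeta_3)=\ell(\zeta_1\zeta_2)>\ell(\zeta_1)$ by~(\ref{f:tree}). The same is true of $\zeta_3$. If $\zeta_2$ and $\zeta_3$ are both elliptic then, again by~(\ref{f:tree}), the axes of $\zeta_2\zeta_3=\zeta_1^{-1}$ and of $\zeta_3\zeta_2=\zeta_2^{-1}\zeta_1^{-1}\zeta_2$ share a non-degenerate segment. In these three cases, let $(A',\lambda')$ be respectively
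\[
(A_2,\lambda_2),\qquad (A_3,\lambda_3),\qquad (z_2^{-1}A_1,\,a_2^{-1}\lambda_1).
\]
Then for some $\varepsilon>0$, the geodesics $A_1$ and $A'$ contain segments of length at least $2\varepsilon L$ whose corresponding endpoints are at distance $o(L)$. In the hyperbolic plane, this implies that their tangent lines are at distance $o(1)$ along subsegments of length $\varepsilon L$. Decreasing $\varepsilon$ if necessary, each of these subsegments lies in a fundamental segment of its axis. By~$(\dagger)$, there is a tangent line to $A_1$ that is arbitrarily close both to $\widetilde\lambda_1$ and to the preimage of $\lambda'$. Since $S$ is compact, $\lambda_1$ and $\lambda'$ have a common leaf, and since they are minimal, they have the same support. In the first two cases this contradicts~$(**)$ directly. In the third case, the support of $\lambda_1$ is invariant under $\ang{a_1,a_2}=K$, which also contradicts~$(**)$. This proves the claim.

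Now fix a large $N$. The space of sections of $E_N$ is the fibre product of the spaces of sections over the black and over the white pairs of pants, taken over the space of sections on the gluing circles, and the restriction maps are fibrations. Consider a circle with monodromy $a_{v,i}$. The $\pi$-conjugacy classes of elements of finite order over $a_{v,i}$ correspond, by taking centres, to the points of $\Fix(a_{v,i})$. The associated components of the space of sections are simply connected, because a non-trivial element of $\pi$ does not commute with a non-trivial rotation. The gluing map $\psi_e\varphi_e^N$ acts on these points as $\psi_e$ does. By the claim, every section of $E_N$ restricts to a state at each vertex, and thus determines a solution. Conversely, a fibre product of two fibrations with connected total spaces over a simply connected base is non-empty and connected. So each solution comes from exactly one class of sections.
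\end{proof}

It remains to find the states of some pieces.

\begin{lem}
Let $(S,K,a_1,a_2,a_3)$ be a piece.
\begin{enumerate}[(i)]
\item\label{l:fix} If $S/K$ is not a sphere with three cone points, then the three centres of each state coincide, and this defines a bijection between the states and the points of $\Fix(K)$.
\item\label{l:tri} Suppose that $\Gamma$ is the triangle group $\ang{r_1,r_2,r_3 \mid r_i^m=r_1r_2r_3=1}$, where $m\geq 4$ and the $r_i$ are rotations through $2\pi/m$ about the vertices of an equilateral triangle $T$. Let $\Gamma^*$ be the group generated by the reflections in the sides of $T$. If $z_1z_2z_3=1$, and each $z_i$ is conjugate in $\Gamma$ to $r_i^{\pm1}$, then there is a unique $f\in\Gamma^*$ such that $z_i=fr_if^{-1}$ for $i=1,2,3$.
\end{enumerate}
\end{lem}

\begin{proof}[\textsc{Proof}]
For~(\ref{l:fix}), let $(z_1,z_2,z_3)$ represent a state, and let $\Delta=\ang{z_1,z_2}$. By~(\ref{f:tree}), every isometric action of $\Delta$ on a tree has a fixed point. If $\Delta$ were infinite, it would contain a hyperbolic element. By the hypothesis on $S/K$, the $K$-invariant multicurves fill $S$, so the axis of this element would cross the preimage of one of them. The element would then have no fixed point in the dual tree, which is absurd. Hence $\Delta$ is finite, and so fixes a point of $\Hy$, whose image in $S$ is fixed by $K$. Conversely, the stabiliser in $\Gamma$ of a lift of a point of $\Fix(K)$ maps isomorphically onto $K$, so that point comes from exactly one state.

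For~(\ref{l:tri}), the centres of the $z_i$ lie in different $\Gamma$-orbits, and so are distinct. Let $s$ be the reflection in the line through the first two centres, and write $z_1=s's$ and $z_2=ss''$, where $s'$ and $s''$ are reflections. Then $z_3=s''s'$, so the three mirrors bound a triangle whose vertices are the three centres. Each of its angles is $\pi/m$ or $\pi-\pi/m$, and their sum is less than $\pi$, so all are equal to $\pi/m$. The isometry $f$ that takes $T$ to this triangle, respecting the order of the vertices, is the unique one that conjugates each $r_i$ to $z_i$. The subgroup $f\Gamma f^{-1}$ of $\Gamma$ has the same covolume as $\Gamma$, so $f$ normalises $\Gamma$. The induced isometry of $\Hy/\Gamma$ fixes each cone point, and is therefore either the identity or the reflection that exchanges the two halves of $\Hy/\Gamma$. Hence $f\in\Gamma^*$.
\end{proof}

\begin{proof}[\textsc{Proof of the Theorem}]
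Let $G_h$ be the graph obtained from a cycle of length $2h-2$ by doubling alternate edges. Number the two edges of each doubled pair $1$ and $2$, and the remaining edges $3$, at both ends. Any piece gives rise to a gluing pattern on $G_h$, with that piece at every vertex and with every $\psi_e$ equal to the identity. We shall use this pattern in parts~(\ref{it:base}) and~(\ref{it:two}).

To prove part~(\ref{it:base}), let $g\geq 22k+99$. By the Chinese remainder theorem, we may choose $t_2\in\{0,1\}$, $t_3\in\{2,3,4\}$ and $t_5\in\{2,\ldots,6\}$ so that
\[
g+29-22k-15t_2-10t_3-12t_5=30\gamma
\]
for an integer $\gamma$. Since $15t_2+10t_3+12t_5\leq 127$, we have $\gamma\geq 1$. Let $O$ be an orbifold of genus $\gamma$ with $k$ cone points of order $30$, $k+2t_2$ of order $2$, $t_3$ of order $3$ and $t_5$ of order $5$. The number of cone points of order divisible by $p$ is even if $p=2$, and is at least $2$ if $p=3$ or $p=5$. So we may assign to each cone point an element of $K=\Z_{30}\cong\Z_2\times\Z_3\times\Z_5$ of the same order, in such a way that the sum of these elements is zero. Extend this to an epimorphism from the orbifold fundamental group onto $K$ by sending the two standard generators of the first handle to $0$ and $1$, and those of the other handles to $0$.

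The corresponding cover $S$ is a closed surface. By the Riemann--Hurwitz formula,
\[
-\chi(S)=60(\gamma-1)+29k+15(k+2t_2)+20t_3+24t_5=2g-2,
\]
and $K$ has exactly $k$ fixed points on $S$. Let $(a_1,a_2,a_3)=(2,3,-5)$. These elements generate $K$ and sum to zero, and each generates a proper subgroup. The first standard curve of $O$ lifts to $30$ disjoint closed geodesics, which $K$ permutes freely. The orbit of one of them under $\ang{a_i}$ is not $K$-invariant, so~$(*)$ holds. By part~(\ref{l:fix}) of the Lemma and the connectedness of $G_h$, the solutions of the pattern correspond to the $k$ points of $\Fix(K)$. Part~(\ref{it:base}) now follows from the Proposition.

To prove part~(\ref{it:fibre}), we use two pieces. Call a periodic map of order $12$ \emph{standard} if its quotient is a sphere with $12$ cone points, each of which is the image of a fixed point with rotation angle $2\pi/12$. Such a map acts on a surface of genus $55$. The covering is defined by sending every meridian to the same generator. Thus any bijection between the fixed sets of two standard maps is induced by an orientation-preserving diffeomorphism that conjugates one to the other, namely a lift of a diffeomorphism of the quotient spheres.

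For the first piece, which is the Fermat curve of degree $12$, let $\Gamma$ be the triangle group of the Lemma with $m=12$. Let $\pi$ be its commutator subgroup, so that $K=\Z_{12}\times\Z_{12}$, and let $a_i$ be the image of $r_i$. Each $a_i$ is standard, and $S/K$ is a sphere with three cone points, so~$(*)$ holds by~(\ref{f:pa}). The elements of finite order over $a_i$ are the conjugates of $r_i$. Hence the isometry $f$ of part~(\ref{l:tri}) of the Lemma preserves orientation, and the states correspond to the elements of $\Gamma/\pi=K$. The $i$th centre of a state is its image in $K/\ang{a_i}$, which we identify with $\Fix(a_i)$. Label the three centres of the state $pa_1+qa_2$ by the elements $q$, $-p$ and $p-q+1$ of $\Z_{12}$ respectively. This identifies each $\Fix(a_i)$ with $\Z_{12}$, and the states with the triples of labels that satisfy
\begin{equation*}
x_1+x_2+x_3=1 \quad\text{in $\Z_{12}$.}\tag{$\ddagger$}
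\end{equation*}

For the second piece, let $S'$ be the compact Riemann surface of $y^{12}=x(x^{10}-1)$. With $\omega=e^{2\pi\sqrt{-1}/5}$, let
\[
a(x,y)=(x,e^{2\pi\sqrt{-1}/12}\,y),\qquad b(x,y)=(\omega x,\omega^3y).
\]
Then $a$ is standard, and $K'=\ang{a,b}$ is cyclic of order $60$. It has exactly two fixed points $p_0$ and $p_1$, which lie over $x=0$ and $x=\infty$. The orbifold $S'/K'$ is a sphere with four cone points, at $x^5=0,\infty,1,-1$. We take the generators $(a,\,a^2b,\,a^{-3}b^{-1})$. The quotients of $S'$ by these three maps are respectively a sphere with twelve cone points, a torus with four and a surface of genus $2$ with four. In each case, the space of measured laminations has larger dimension than that of $S'/K'$, so~$(*)$ holds. By part~(\ref{l:fix}) of the Lemma, this piece has two states, $p_0$ and $p_1$.

Now let $G$ be a finite, connected, bipartite graph all of whose vertices are of valency $3$, and let $M$ be a set of edges of $G$. Place the first piece at every vertex. Replace each edge, with black end $v$ and white end $w$, by the following configuration. Take a white vertex $w'$ and a black vertex $v'$, both carrying the second piece. Join them to each other by their edges $2$ and $3$, with the identity as gluing map. Use their edges $1$ to join $v$ to $w'$ and $v'$ to $w$. Choose these two gluing maps so that, both at $v$ and at $w$, the point $p_0$ corresponds to the label $0$, while $p_1$ corresponds to the label $1$ if the edge belongs to $M$ and to the label $2$ if not.

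A solution of the resulting pattern is precisely a labelling of the edges of $M$ by $0$ or $1$, and of the other edges of $G$ by $0$ or $2$, that satisfies~$(\ddagger)$ at each vertex of $G$. The three labels at a vertex add up to at most $6$, so their sum must be equal to $1$ as an integer. The solutions are therefore the perfect matchings of $G$ that are contained in $M$.

If $k=0$, take $M$ to be empty. If $k\geq 1$, let $M$ be the edge set of the following graph: take two paths with vertices $u_1,\ldots,u_{2k-1}$ and $u_1',\ldots,u_{2k-1}'$, and add a rung $u_ju_j'$ for each of the $k$ odd values of $j$. A perfect matching of this graph contains a rung, because each path has an odd number of vertices. It contains at most one, because two successive rungs of the matching would enclose an odd number of vertices of each path. Each rung extends uniquely to a perfect matching, so there are exactly $k$ of them. The graph is connected and bipartite, its valencies are at most $3$, and it has as many black vertices as white ones. We may thus add edges between black and white vertices to obtain a graph $G$ as above. The Proposition then yields part~(\ref{it:fibre}).

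To prove part~(\ref{it:two}), let $\Gamma$ be the triangle group of the Lemma with $m=4$. Map it onto the quaternion group $K=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ by sending $(r_1,r_2,r_3)$ to $(a_1,a_2,a_3)=(\mathbf i,\mathbf j,-\mathbf k)$. The kernel $\pi$ is torsion free, and $S=\Hy/\pi$ is of genus $2$. Each $S/\ang{a_i}$ is a sphere with four cone points, whereas $S/K$ has three, so~$(*)$ holds. Each $a_i$ has two fixed points, about which it rotates in opposite senses.

The elements of finite order over $a_i$ are conjugate to $r_i^{\pm1}$. So by part~(\ref{l:tri}) of the Lemma, the states correspond to the cosets $\pi f$, with $f\in\Gamma^*$, for which $fr_if^{-1}$ lies over $a_i$ for $i=1,2$. If $f\in\Gamma$, this means that the image of $f$ in $K$ is $\pm1$. Otherwise $f=f_0s$, where $f_0\in\Gamma$ and $s$ is the reflection that conjugates $r_1$ and $r_2$ to their inverses, and the condition is that the image of $f_0$ be $\pm\mathbf k$. There are thus four states. For the first two, each $a_i$ rotates positively about the $i$th centre, and for the other two, negatively. A solution of the pattern on $G_h$ therefore consists of a sign, common to all of the vertices, together with one of two states at each of the $2h-2$ vertices. This gives $2^{2h-1}$ solutions, and part~(\ref{it:two}) follows from the Proposition.
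\end{proof}

\begin{rem}
By the Theorem, when the number of classes of sections is finite, it is bounded neither in terms of the genus of the base alone nor in terms of that of the fibre alone. We do not know whether it is bounded in terms of the two together, as in Caporaso's theorem. Our fibrations have no singular fibres, and we make no claim about the numbers that occur for Lefschetz fibrations over the sphere, which is the setting of the question in~\cite{LS}.
\end{rem}

\begin{thebibliography}{LLSS}
\small

\bibitem[BH]{BH} R.~\.{I}.~Baykur and N.~Hamada, Sections, pseudosections, and multisections of Lefschetz fibrations, arXiv:2610.01776.

\bibitem[Be]{Be} M.~Bestvina, Degenerations of the hyperbolic space, \emph{Duke Math.\ J.} \textbf{56} (1988), 143--161.

\bibitem[Bo]{Bo} F.~Bonahon, Bouts des vari\'et\'es hyperboliques de dimension $3$, \emph{Ann.\ of Math.} \textbf{124} (1986), 71--158.

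\bibitem[Ca]{Ca} L.~Caporaso, On certain uniformity properties of curves over function fields, \emph{Compositio Math.} \textbf{130} (2002), 1--19.

\bibitem[CS]{CS} L.~Chen and N.~Salter, Global fixed points of mapping class group actions and a theorem of Markovic, \emph{J.~Topol.} \textbf{15} (2022).

\bibitem[CM]{CM} M.~Culler and J.~W.~Morgan, Group actions on $\R$-trees, \emph{Proc.\ London Math.\ Soc.} \textbf{55} (1987), 571--604.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Fi]{Fi} \emph{Finiteness of sections of Lefschetz fibrations with $b_2^+=1$}, preprint, arXiv:2612.46513.

\bibitem[Gr]{Gr} H.~Grauert, Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper, \emph{Publ.\ Math.\ IH\'ES} \textbf{25} (1965), 131--149.

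\bibitem[Hi]{Hi} J.~A.~Hillman, Sections of surface bundles, \emph{Geom.\ Topol.\ Monogr.} \textbf{19} (2015).

\bibitem[LS]{LS} S.~E.~B.~Lee and C.~A.~Serv\'an, Lefschetz fibrations with infinitely many sections, arXiv:2409.15265.

\bibitem[LLSS]{LLSS} W.~Li, D.~Litt, N.~Salter and P.~Srinivasan, Surface bundles and the section conjecture, \emph{Math.\ Ann.} \textbf{386} (2023), 877--942.

\bibitem[Ma]{Ma} Yu.~I.~Manin, Rational points on algebraic curves over function fields, \emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.} \textbf{27} (1963), 1395--1440.

\bibitem[Pa]{Pa} F.~Paulin, Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels, \emph{Invent.\ Math.} \textbf{94} (1988), 53--80.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sm]{Sm} I.~Smith, Geometric monodromy and the hyperbolic disc, \emph{Q.~J.~Math.} \textbf{52} (2001), 217--228.

\end{thebibliography}

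\end{document}
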